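\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Perr}{P_{\mathrm{err}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Reed--Muller Codes of Growing Codegree $o(\sqrt{m/\log m})$\\ Achieve Capacity for Random Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Reed--Muller code $\RM(m,m-d-1)$ has $D=\binom{m}{\le d}$ parity checks, so for $d=o(m)$ it can correct at most $(1+o(1))D/m$ random errors. Abbe, Shpilka, and Wigderson showed that for $d=o(\sqrt{m/\log m})$ it corrects roughly the square root of this number, and left open whether it achieves capacity. We prove that it does whenever $d\to\infty$ in this range: maximum likelihood decoding corrects $(1-o(1))D/m$ random errors with vanishing block error probability. We also remove the square root loss for every growing $d=o(m)$, showing that $D^{1-o(1)}$ random errors can be corrected. The proof first shows that if decoding fails with noticeable probability, then a slightly shorter syndrome reveals almost nothing about many coordinates of each error location. We then extend that syndrome by one variable at a time and show that its entropy must exceed the entropy of the errors themselves. No estimates on the weight distribution are needed.
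\end{abstract}

\section{Introduction}

The binary Reed--Muller code $\RM(m,r)$ consists of the evaluation vectors of polynomials of degree at most $r$ on the $n=2^m$ points of $\F_2^m$. At high rate it is convenient to write $r=m-d-1$; we call $d$ the \textit{codegree}. The parity checks are then the $D=\binom{m}{\le d}$ multilinear monomials of degree at most $d$, and a set of error locations $E\subseteq\F_2^m$ has the \textit{syndrome}
\begin{equation}\label{eq:syndrome}
S(E)=\sum_{u\in E}v_d(u),\qquad v_d(u):=(u^\alpha)_{|\alpha|\le d}\in\F_2^D.
\end{equation}
Decoding amounts to recovering a set of points from its moments of degree at most $d$, or equivalently to finding a shortest decomposition of the tensor $\sum_{u\in E}(1,u)^{\otimes d}$ into terms of the same form.

When $d=o(m)$, each random error location carries about $m$ bits, so no code with $D$ parity checks corrects more than $(1+o(1))D/m$ random errors. A family that attains this bound \textit{achieves capacity}. Abbe, Shpilka, and Wigderson \cite{ASW} studied Reed--Muller codes in four extremal settings: low and high rate, under erasures and under errors. They proved that capacity is achieved in three of them. In the fourth, errors at high rate with $d=o(\sqrt{m/\log m})$, they obtained about $\binom{m}{\le (d-1)/2}$ errors, which is roughly $\sqrt D$. This case is also marked as open in Table~1 of \cite{SS}.

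\subsection{Our contributions}

Our main result, Theorem~\ref{thm:capacity}, settles the fourth case for growing codegree. For every $\eps>0$ there are $c>0$ and $d_0$ such that
\[
d_0\le d\le c\sqrt{m/\log m}\quad\Longrightarrow\quad \RM(m,m-d-1)\text{ corrects }(1-\eps)\frac Dm\text{ random errors},
\]
with block error probability at most $2^{-cm/d}$.

Our second result covers larger codegree. Theorem~\ref{thm:exponent} shows that $D^{1-200d/m}/m^2$ random errors can be corrected for all $d$ between $20$ and a small constant multiple of $m$. For growing $d=o(m)$ this is $D^{1-o(1)}$, so the exponent is optimal.

Both results concern maximum likelihood decoding, and we make no claim about efficiency. For a fixed large $d$ we obtain a fraction of capacity that tends to $1$ with $d$, rather than capacity itself.

The proofs are organized around one quantity, which we call \textit{leakage}. It measures how much the syndrome reveals about the first few coordinates of one error location. Small leakage forces a definite part of the syndrome to be nearly uniform, which requires many errors. We show that any noticeable probability of decoding failure makes the leakage exponentially small, once a few variables are discarded and a few errors are added. This gives Theorem~\ref{thm:exponent}. The sharp constant comes from a second step, which increases the number of hidden coordinates from order $m/d$ to order $m$.

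\subsection{Related work}

At constant rate, Reed--Muller codes achieve capacity on the erasure channel \cite{KKMPSU} and on binary symmetric channels. The latter was proved for bit error by Reeves and Pfister \cite{RP} and for block error by Abbe and Sandon \cite{AS}. These results concern a fixed channel and degrees $m/2\pm O(\sqrt m)$, whereas our codes have only $n^{o(1)}$ parity checks. At low rate, capacity for errors was established in \cite{ASW} for $r=o(m)$ and in \cite{SS} for $r\le m/70$.

At high rate, capacity for erasures was extended from the range of \cite{ASW} to small linear codegree by Bhandari, Harsha, Saptharishi, and Srinivasan \cite{BHSS}. For errors, the closest earlier work is the reduction of \cite{ASW}: a set $E$ is determined by its moments of degree $2k+1$ if the vectors $v_k(u)$, $u\in E$, are linearly independent. Saptharishi, Shpilka, and Volk \cite{SSV} made this reduction algorithmic, and Kopparty and Potukuchi \cite{KP} related it to tensor decomposition. It was recently extended to prime fields in \cite{AAGW}. Since the reduction halves the degree, it cannot pass the square root bound. We are not aware of published results with a better exponent for $d=o(m)$.

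Several of our tools have precedents. Comparing nested codes of nearly equal rate is central to \cite{RP,AS}. Abbe, Sandon, Shashkov, and Viazovska \cite{ASSV} applied entropic sumset inequalities to the layers of a syndrome as variables are added. We also use such inequalities, although only elementary ones \cite{KV,Tao,GGMT}. Sorting Fourier characters of matrices by rank is standard in the study of Grassmann graphs \cite{KMS,EKL}.

\subsection{Paper outline}

Section~\ref{sec:prelim} fixes notation and defines leakage. As a warm-up, it shows that small leakage requires many errors.

Section~\ref{sec:leak} derives small leakage from decoding failure, and concludes with the optimal exponent for $d=o(m)$.

Section~\ref{sec:ext} studies the extension of a syndrome by a new variable and proves the capacity theorem.

One moment calculation is deferred to Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

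Logarithms are to base $2$, and the \textit{distance} between random variables is the total variation distance between their laws. A random variable on a finite set has \textit{density at most $K$} if each value has at most $K$ times its uniform probability.

Throughout, $2\le d\le m/4$. Write $D_k(a)=\sum_{i\le k}\binom ai$, so that $D=D_d(m)$. For $1\le k\le d$, $k\le a\le m$ and $0\le x\le m/2$, comparison of binomial coefficients gives
\begin{gather}
\frac{k}{a+1}D_k(a)\le D_{k-1}(a)\le\frac{k}{a-k+1}D_k(a),\label{eq:b1}\\
D_k(m-x)\ge\Big(1-\frac{x}{m-k}\Big)^kD_k(m)\ge\Big(1-\frac{2kx}m\Big)D_k(m),\label{eq:b2}\\
D_d(m-x)\le\Big(\frac{2d}m+e^{-dx/m}\Big)D.\label{eq:b3}
\end{gather}

We use the notation \eqref{eq:syndrome} for ordered lists of points as well as sets, and in any dimension $a\le m$. To \textit{truncate} a list to $\F_2^a$ is to keep the first $a$ coordinates of every point. The syndrome of the truncated list is a subvector of the original syndrome. An invertible affine map of $\F_2^a$ acts on the vectors $v_d(u)$ by an invertible linear map. Thus both operations preserve equality of syndromes.

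\begin{definition}
Let $0<p\le1/2$, and let $E$ contain each point of $\F_2^m$ independently with probability $p$. The \textit{block error probability} $\Perr$ is the probability that some set other than $E$, of size at most $|E|$, has syndrome $S(E)$.
\end{definition}

Let $E'$ be a conditionally independent copy of $E$ given $S(E)$. The pair $(E,E')$ is exchangeable, and its law is invariant under the affine group. When a block error occurs, $E$ has conditional probability at most $1/2$ given its syndrome. Hence for every $t$,
\begin{equation}\label{eq:perr}
\Perr\le2\Pr[E\ne E']\le 2\Pr\big[E\ne E',\ |E|\le t,\ |E'|\le t\big]+4\Pr[|E|>t].
\end{equation}

We need the following known consequence of Wei's theorem on generalized Hamming weights; see \cite{ASW}.

\begin{lemma}\label{lem:indep}
Let $q\le D_k(a-x)$. For $q$ independent uniform points $u\in\F_2^a$, the vectors $v_k(u)$ are linearly dependent with probability at most $q2^{-x}$. The same bound holds for a uniform $q$-subset.
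\end{lemma}
\begin{proof}
For any set of at least $2^b$ points, the vectors $v_k(u)$ span a space of dimension at least $D_k(b)$ \cite{Wei,BHL}. So the span of fewer than $q$ vectors contains $v_k(u)$ for fewer than $2^{a-x}$ points $u$. Reveal the points one at a time. Conditioning on distinctness can only increase the probability of independence.
\end{proof}

We use three standard facts about entropy.
\begin{itemize}
\item[(E1)] If $X_0$ is a function of $X_1$ and also of $X_2$, then $H(X_1,X_2)+H(X_0)\le H(X_1)+H(X_2)$.
\item[(E2)] If $X,Z_1,Z_2,\dots$ are independent elements of a finite abelian group and the $Z_i$ are identically distributed, then $H(X+Z_1+\dots+Z_i)$ is nondecreasing and concave in $i\ge0$ \cite{KV}.
\item[(E3)] If $(X,Z)$ and $(X',Z')$ lie in a set of size at most $2^b$ and are within distance $\zeta$, then $|H(X\mid Z)-H(X'\mid Z')|\le2\zeta b+4\sqrt\zeta$. This follows from Fano's inequality for an optimal coupling.
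\end{itemize}

\subsubsection*{Entropy and leakage}

For independent uniform points $u_1,\dots,u_\tau\in\F_2^a$, put
\[
Y_{a,\tau}=\sum_{i=1}^\tau v_d(u_i),\qquad \Hs(a,\tau)=H(Y_{a,\tau}),\qquad g(a,\tau)=H(u_1\mid Y_{a,\tau}).
\]
Since $H(u_1,Y_{a,\tau})=a+\Hs(a,\tau-1)$, fact (E2) shows that $g$ is nondecreasing in $\tau$ and that
\begin{equation}\label{eq:g}
g(a,\tau)=a-\Hs(a,\tau)+\Hs(a,\tau-1)\ge a-\Hs(a,\tau)/\tau.
\end{equation}

\begin{definition}
For $\sigma\le a$ let $\pi_\sigma$ be the projection onto the first $\sigma$ coordinates. The \textit{leakage} $\rho(a,\tau,\sigma)$ is the distance between $(Y_{a,\tau},\pi_\sigma(u_1))$ and $(Y_{a,\tau},\omega)$, where $\omega\in\F_2^\sigma$ is uniform and independent of everything else.
\end{definition}

Adding independent points or truncating cannot increase this distance. Thus $\rho$ is nonincreasing in $\tau$ and nondecreasing in $a$.

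\begin{lemma}\label{lem:replace}
Let $y\in\F_2^\sigma$, and let $u$ be uniform on $\pi_\sigma^{-1}(y)$ and independent of $Y_{a,\tau-1}$. Then the distance between $Y_{a,\tau-1}+v_d(u)$ and $Y_{a,\tau}$ is $\rho(a,\tau,\sigma)$.
\end{lemma}
\begin{proof}
The leakage is the average of these distances over $y$. Translations permute the cosets $\pi_\sigma^{-1}(y)$ transitively and preserve the laws of $Y_{a,\tau-1}$ and $Y_{a,\tau}$, so the distances are all equal.
\end{proof}

\subsection{Warm-up: small leakage requires many errors}

From now on $\lambda$ denotes an integer with $\lambda\ge\max\{\log D,10\}$. In particular $m\le D\le2^\lambda$.

\begin{proposition}\label{prop:count}
If $a\le m$ and $\rho(a,\tau,\sigma)\le2^{-5\lambda}$, then
\[
\tau m\ge D_d(a)-D_d(a-\sigma)-2.
\]
\end{proposition}
\begin{proof}
Let $Z_\tau$ consist of the $N=D_d(a)-D_d(a-\sigma)$ entries of $Y_{a,\tau}$ whose monomials involve one of the first $\sigma$ variables. A point of $\pi_\sigma^{-1}(0)$ contributes nothing to these entries. By Lemma~\ref{lem:replace}, $Z_{\tau-1}$ and $Z_\tau$ are therefore within distance $2^{-5\lambda}$. Then (E3) gives $H(Z_\tau)-H(Z_{\tau-1})\le2^{-2\lambda}$. For $T=2^dD\le2^{2\lambda}$, fact (E2) yields $H(Z_T)\le H(Z_\tau)+1$.

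A nonzero combination $f$ of these $N$ monomials is a nonconstant polynomial of degree at most $d$. It takes each value with probability at least $2^{-d}$, so $|\E(-1)^f|\le1-2^{1-d}$. By Parseval's identity, the collision probability of $Z_T$ is
\[
2^{-N}\sum_f\big(\E(-1)^f\big)^{2T}\le2^{-N}\big(1+2^De^{-4D}\big)\le2^{1-N}.
\]
Hence $\tau m\ge H(Z_\tau)\ge H(Z_T)-1\ge N-2$.
\end{proof}

\section{From decoding errors to small leakage}\label{sec:leak}

A decoding error supplies two sets with the same syndrome and a point $u'$ that belongs only to the second. We will see that either $u'$ is hard to predict from the first set, or it is a short sum of points of that set. Both alternatives lead to small leakage.

\subsection{Key lemmas}

Our first lemma says that truncation undoes conditioning on an invariant event.

\begin{lemma}\label{lem:trunc}
Let $U$ be a random list of $\tau$ points of $\F_2^a$ whose law is $\GL_a(\F_2)$-invariant and has density at most $K$. Then the truncation of $U$ to $\F_2^{a-j}$ is within distance $\frac12\sqrt{K2^{-j}}$ of a uniform list.
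\end{lemma}
\begin{proof}
The Fourier coefficients of the density are indexed by $\tau\times a$ matrices and are constant on $\GL_a(\F_2)$-orbits. Their squares sum to at most $K$. Truncation retains the matrices whose last $j$ columns vanish. By considering one nonzero row, these form at most a $2^{-j}$ fraction of any nonzero orbit. So the truncated density differs from $1$ by at most $\sqrt{K2^{-j}}$ in $L^2$, and hence in $L^1$.
\end{proof}

As a consequence, a lower bound on entropy can be converted into an exponentially small bound on leakage.

\begin{lemma}\label{lem:boost}
If $a\le m$ and $g(a,\tau)\ge\sigma+12\lambda+3$, then $\rho(a-12\lambda,\tau,\sigma)\le2^{-5\lambda}$.
\end{lemma}
\begin{proof}
Write $Y=Y_{a,\tau}$ and $\gamma=\sigma+12\lambda$. Let $\nu_Y$ be the conditional law of $u_1$ given $Y$, and put $X=-\log\nu_Y(u_1)$. Then $\E X=g(a,\tau)$ and $\Pr[X>a+x]\le2^{-x}$. Thus
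\[
\gamma+3\le\E X\le\gamma+a\Pr[X>\gamma]+2,
\]
so $\Pr[X>\gamma]\ge1/a$. Let $Q$ be the law of the list conditioned on $X>\gamma$. It is $\GL_a(\F_2)$-invariant and has density at most $a$.

We have $Q(Y=y,u_1=x)\le a2^{-\gamma}\Pr[Y=y]$. Hence, under $Q$, the collision probability of $u_1$ given $Y$ is on average at most $a2^{-\gamma}$. By invariance,
\[
\beta:=\E_Q\Big[\E_Q\big[(-1)^{\xi\cdot u_1}\mid Y\big]^2\Big]
\]
is the same for every $\xi\ne0$. Parseval's identity gives $1+(2^a-1)\beta\le2^aa2^{-\gamma}$, and so $\beta\le a2^{-\gamma}$. Now sum over the nonzero $\xi$ supported on the first $\sigma$ coordinates. It follows that under $Q$ the pairs $(Y,\pi_\sigma(u_1))$ and $(Y,\omega)$ are within distance $\frac12\sqrt{a2^{-12\lambda}}$.

This remains true after truncation to $\F_2^{a-12\lambda}$. By Lemma~\ref{lem:trunc}, the truncated list is within the same distance of a uniform one. The leakage is therefore at most $\frac32\sqrt{a2^{-12\lambda}}\le2^{-5\lambda}$.
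\end{proof}

The next lemma handles short sums. It says that if adding several points creates no further uncertainty, then a single point is already almost uniform given the syndrome.

\begin{lemma}\label{lem:sums}
Let $2\le s\le a\le m$ and $R\ge m^4$. Suppose that
\[
H(u_1+\dots+u_s\mid Y_{a,\tau})\le g(a,\tau)+m^{-2}\qquad\text{for all }\tau\ge t+R.
\]
Then $g(a,t+3R)\ge a-2$.
\end{lemma}
\begin{proof}
For $1\le i\le a$ put
\[
F(i)=\frac1R\sum_{r=t+R}^{t+2R-1}H(u_1+\dots+u_i\mid Y_{a,i+r}),
\]
and let $\delta_i=F(i+1)-F(i)$. The pair $(u_1+\dots+u_i,Y_{a,i+r})$ is a sum of $i$ independent copies of $(u,v_d(u))$ and $r$ independent copies of $(0,v_d(u))$. Its entropy is concave in $i$ by (E2). Subtracting $\Hs(a,i+r)$ and using \eqref{eq:g}, we get
\begin{equation}\label{eq:concave}
\delta_i-\delta_{i-1}\le\frac1R\sum_r\big(g(a,i+r+1)-g(a,i+r)\big)\le\frac aR,
\end{equation}
since the sum telescopes. The hypothesis and the same telescoping give $F(s)-F(1)\le(s-1)a/R+m^{-2}$. So $\delta_i\le a/R+m^{-2}$ for some $i<s$. By \eqref{eq:concave}, $\delta_i\le a^2/R+m^{-2}\le2m^{-2}$ for all $s\le i<a$. Consequently
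\[
F(a)\le F(s)+2/m\le g(a,t+3R)+1.
\]

It remains to show that $F(a)\ge a-1$. Let $\tau=a+r$ and let $I$ be an independent uniform $a$-subset of $\{1,\dots,\tau\}$. By exchangeability,
\[
H(u_1+\dots+u_a\mid Y_{a,\tau})=H\Big(\sum_{i\in I}u_i\,\Big|\,Y_{a,\tau}\Big)\ge H\Big(\sum_{i\in I}u_i\,\Big|\,u_1,\dots,u_\tau\Big).
\]
Two distinct subsets have the same sum with probability $2^{-a}$. The average collision probability on the right is therefore at most $\binom\tau a^{-1}+2^{-a}\le2^{1-a}$, and the entropy is at least $a-1$.
\end{proof}

For long sums we use the following estimate, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:moment}
Let $U=(u_1,\dots,u_\tau)$ be a random list in $\F_2^m$ of density at most $K$. Let $u'$ be a random point such that the law of $(U,u')$ is invariant under permutations of $U$. For odd $s\le\min\{\tau,m/4\}$ put
\[
B=\binom\tau s,\qquad c_s=\frac{n\Pr[u'=u_1+\dots+u_s]-1}{n-1}.
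\]
Then $Bc_s^2\le2\sqrt{K(1/B+4/n)}$.
\end{lemma}

\subsection{Colliding error sets}

\begin{proposition}\label{prop:leak}
Let $t,R$ be integers with
\[
m^4\le R\le t\le D_d(m-3\lambda),\qquad 200\lambda\le\frac{mR}{t+R}.
\]
If $\Pr[E\ne E',\ |E|\le t,\ |E'|\le t]\ge2^{-\lambda}$, then $\rho(m-62\lambda,\,t+3R,\,\lambda)\le2^{-5\lambda}$.
\end{proposition}
\begin{proof}
Note that $m^4\le t\le2^\lambda$ and $200\lambda\le m$. By exchangeability, the event that $E\neq E'$ and $|E'|\le|E|\le t$ has probability at least $2^{-\lambda-1}$. If also $E'\subset E$, then the vectors $v_d(u)$, $u\in E$, are dependent. By Lemma~\ref{lem:indep} this has probability at most $2^{-2\lambda}$. Hence there are $1\le t_2\le t_1\le t$ such that
\[
\Pr\big[|E|=t_1,\ |E'|=t_2,\ E'\not\subset E\big]\ge2^{-3\lambda-2}.
\]
On this event choose $u'\in E'\setminus E$ uniformly. Let $\ell$ be the least odd integer such that $u'$ is a sum of $\ell$ distinct points of $E$, with $\ell=\infty$ if there is none. Then $\ell\ge3$, and $\ell$ is unchanged by invertible affine maps.

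Put $\tau_1=t_1+R$, and let $s_0$ be least with $\binom{\tau_1}{s_0}\ge2^{36\lambda}$. Then $s_0\le36\lambda$. Split the event above into the part where $\ell\ge s_0$ and the parts where $\ell=s$ for a given $s<s_0$. One of these parts, say $\Omega$, has probability at least $2^{-3\lambda-2}/m\ge2^{1-4\lambda}$. We condition on $\Omega$ for the rest of the proof. The law of $(E,E',u')$ is still affine invariant.

Let $U^0$ list $E$ in random order, and let $U'$ list $E'$ with $u'$ first and the rest in random order. Before conditioning, any given set of size $t_i$ had probability at most $\binom n{t_i}^{-1}$. Since $t^2\le n$, the density of $U^0$ is at most $2/\Pr[\Omega]\le2^{4\lambda}$. Singling out $u'$ costs a further factor $t_2$, so the density of $U'$ is at most $2^{5\lambda}$.

\medskip\noindent\textit{Case 1: $\ell=s<s_0$ on $\Omega$.}
Choose uniformly an $s$-subset of $E$ with sum $u'$. Let $U$ list this subset first and then the rest of $E$, each in random order. The density of $U$ is at most $\binom{t_1}s2^{4\lambda}\le2^{40\lambda}$.

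Truncate $U$ and $U'$ to dimension $a=m-50\lambda$, and append the same $r\ge0$ independent uniform points to both. By Lemma~\ref{lem:trunc}, each list is within distance $\frac122^{-5\lambda}$ of uniform. The lists have the same syndrome, and the first $s$ points of one sum to the first point of the other. So for uniform lists, the pairs
\[
(u_1+\dots+u_s,\ Y_{a,t_1+r})\qquad\text{and}\qquad(u_1,\ Y_{a,t_2+r})
\]
are within distance $2^{-5\lambda}$. By (E3) and $t_2\le t_1$,
\[
H(u_1+\dots+u_s\mid Y_{a,t_1+r})\le g(a,t_2+r)+m^{-2}\le g(a,t_1+r)+m^{-2}.
\]
Lemma~\ref{lem:sums} gives $g(a,t+3R)\ge a-2\ge13\lambda+3$. Lemma~\ref{lem:boost} with $\sigma=\lambda$ completes this case.

\medskip\noindent\textit{Case 2: $\ell\ge s_0$ on $\Omega$.}
Append the same $R$ independent uniform points to $U^0$ and to $U'$. Shuffle the first list and call the result $U=(u_1,\dots,u_{\tau_1})$. The density bounds are unchanged. Put $a=m-20\lambda$, and let $\bar U$ be the truncation of $U$ to $\F_2^a$. We claim that
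\begin{equation}\label{eq:claim}
(\bar U,\pi_\lambda(u'))\text{ is within distance }2^{-6\lambda}\text{ of }(\bar U,\omega).
\end{equation}
Granting this, the same bound holds with $\bar U$ replaced by its syndrome, which is also the syndrome of the truncation of $U'$. That truncation is within distance $\frac122^{-7\lambda}$ of uniform by Lemma~\ref{lem:trunc}. Hence $\rho(a,t_2+R,\lambda)\le2^{-6\lambda}+2^{-7\lambda}$, and the proposition follows by monotonicity.

To prove \eqref{eq:claim}, let $\phi$ be the density of $(U,u')$. Its Fourier coefficients $\hat\phi(M,\xi)$ are indexed by $M\in\F_2^{\tau_1\times m}$ and $\xi\in\F_2^m$. They are constant on $\GL_m(\F_2)$-orbits, and their squares sum to at most $\max\phi\le2^{4\lambda+m}$. The square of the distance in \eqref{eq:claim} is at most $\sum_{\mathcal C}\hat\phi(M,\xi)^2$. Here $\mathcal C$ is the set of pairs in which $M$ is supported on the first $a$ columns, and $\xi$ is nonzero and supported on the first $\lambda$ coordinates.

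Suppose that $\xi\neq0$ and some row of $M$ lies outside $\{0,\xi\}$. A random element of $\GL_m(\F_2)$ sends $\xi$ and this row to a uniform linearly independent pair. So at most a $2^{\lambda-m}2^{a-m}$ fraction of the orbit lies in $\mathcal C$. Together, such orbits contribute at most
\[
2^{\lambda-m}\cdot2^{-20\lambda}\cdot2^{4\lambda+m}=2^{-15\lambda}.
\]

In the remaining pairs, the rows of $M$ equal $\xi$ on some index set $I$ and vanish elsewhere. The coefficient is $\E(-1)^{\xi\cdot(u'+\sum_{i\in I}u_i)}$, and it depends only on $s=|I|$. Averaging over $\xi\ne0$ shows that it is given by the formula for $c_s$ in Lemma~\ref{lem:moment}. Translation invariance gives $c_s=0$ for even $s$. These pairs therefore contribute at most $2^\lambda\sum_{s\text{ odd}}\binom{\tau_1}sc_s^2$.

Let $c_s^0$ be the corresponding coefficient for $(U^0,u')$, with $c_s^0=0$ for $s>t_1$. A character that involves an appended point has mean zero, so $c_s=c_s^0\binom{t_1}s/\binom{\tau_1}s$. We split the sum into three ranges.
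\begin{enumerate}
\item For odd $s<s_0$, the point $u'$ is never a sum of $s$ entries of $U^0$. Thus $|c_s|\le1/(n-1)$, and these terms total at most $4m2^{36\lambda-2m}\le2^{-15\lambda}$.
\item For $s_0\le s\le m/4$, Lemma~\ref{lem:moment} bounds each term by $4\cdot2^{-16\lambda}$. These terms total at most $m2^{-16\lambda}\le2^{-15\lambda}$.
\item For $s>m/4$ we have $\binom{t_1}s/\binom{\tau_1}s\le(t/(t+R))^{m/4}\le e^{-50\lambda}$. Fix $\xi\ne0$, and define $\psi(y)=\E[(-1)^{\xi\cdot u'}\mathbf 1\{U^0\xi=y\}]$ for $y\in\F_2^{t_1}$. Then $|\psi|\le2^{4\lambda-t_1}$ and $\sum_y|\psi(y)|\le1$. Parseval's identity gives
\[
\sum_s\binom{t_1}s(c_s^0)^2=2^{t_1}\sum_y\psi(y)^2\le2^{4\lambda}.
\]
These terms total at most $e^{-50\lambda}2^{4\lambda}\le2^{-15\lambda}$.
\end{enumerate}
Altogether $\sum_{\mathcal C}\hat\phi^2\le2^{-15\lambda}+3\cdot2^{-14\lambda}\le2^{-12\lambda}$, which proves \eqref{eq:claim}.
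\end{proof}

\subsection{The optimal exponent}

\begin{theorem}\label{thm:exponent}
Let $d\ge20$ and $\lceil\log D\rceil\le m/400$. If $pn\le D^{1-200d/m}/m^2$, then $\Perr\le4/D$. In particular, if $d\to\infty$ and $d=o(m)$, then $\RM(m,m-d-1)$ corrects $D^{1-o(1)}$ random errors.
\end{theorem}
\begin{proof}
Take $\lambda=\lceil\log D\rceil$ and $R=t=\lfloor D_{d-1}(m-63\lambda)/(8m)\rfloor$. We have $20\le d\le\lambda\le m/400$, and hence $D\ge(m/20)^{20}\ge m^{12}$. By \eqref{eq:b2} and the inequality $1-y\ge4^{-y}$ for $0\le y\le1/2$,
\[
D_d(m-63\lambda)\ge2^{-126\lambda d/(m-d)}D\ge D^{1-200d/m}\ge m^6.
\]
With \eqref{eq:b1} this gives $t\ge2D^{1-200d/m}/m^2\ge\max\{2pn,m^4\}$. Thus the conditions on $t$ and $R$ in Proposition~\ref{prop:leak} hold.

Suppose the event in that proposition had probability at least $2^{-\lambda}$. With $a=m-62\lambda$, Proposition~\ref{prop:count} would give
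\[
4tm\ge D_d(a)-D_d(a-\lambda)-2\ge D_{d-1}(a-1)-2\ge8tm-2,
\]
which is false. By \eqref{eq:perr} and the Chernoff bound, $\Perr\le2^{1-\lambda}+4e^{-t/6}\le4/D$.
\end{proof}

\section{Syndrome extension and capacity}\label{sec:ext}

Discarding $x$ variables loses about a fraction $dx/m$ of the parity checks. To approach capacity we can therefore only afford $\lambda\approx\eta m/d$ with $\eta$ small. Proposition~\ref{prop:leak} then hides $\lambda$ coordinates, while Proposition~\ref{prop:count} is sharp only if $\sigma$ is much larger than $m/d$. We close this gap by showing that the entropy of the syndrome grows quickly with the number of variables.

\subsection{Extension by one variable}

Fix $\tau$ and write $\Delta_a=\Hs(a+1,\tau)-\Hs(a,\tau)$. Let $(u_i,z_i,z_i')$, $1\le i\le\tau$, be independent uniform points of $\F_2^a\times\F_2\times\F_2$. Put
\[
Y=\sum_iv_d(u_i),\qquad w=\sum_iz_iv_{d-1}(u_i),\qquad w_0=\sum_iz_i'v_{d-1}(u_i).
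\]
The syndrome in $a+1$ variables is $(Y,w)$, so $\Delta_a=H(w\mid Y)\in[0,D_{d-1}(a)]$. The new moments $w$ are linear in the new coordinates. Given the points $u_i$, they are uniform on the span of the vectors $v_{d-1}(u_i)$.

The syndrome in $a+2$ variables consists of $(Y,w,w_0)$ and $D_{d-2}(a)$ further bits. Therefore
\begin{equation}\label{eq:iota}
\iota_a:=I(w;w_0\mid Y)=2\Delta_a-H(w,w_0\mid Y)\le\Delta_a-\Delta_{a+1}+D_{d-2}(a).
\end{equation}
The next lemma is an instance of the entropic Balog--Szemer\'edi--Gowers argument \cite{Tao,GGMT}.

\begin{lemma}\label{lem:bsg}
Let $w_1,\dots,w_L$ be conditionally independent copies of $w$ given $(Y,w_0)$. Then
\[
H(w_1+\dots+w_L\mid Y,w_0)\le\Delta_a+3L\iota_a.
\]
\end{lemma}
\begin{proof}
We may assume $L\ge2$. All entropies below are conditional on $Y$. Each of $w_0$, $w_l$ and $w_l+w_0$ has entropy $\Delta_a$, because $z+z'$ is again uniform and independent of the $u_i$. Also $H(w_l\mid w_0)=\Delta_a-\iota_a$, so $H(w_0,w_1,w_2)=3\Delta_a-2\iota_a$.

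Apply (E1) to $(w_1,w_2)$ and $(w_1+w_0,w_2+w_0)$, each of which determines $w_1+w_2$. This gives $H(w_1+w_2)\le\Delta_a+2\iota_a$. Hence $H(w_1+w_2\mid w_0)-H(w_1\mid w_0)\le3\iota_a$. By (E2), every further summand also adds at most $3\iota_a$.
\end{proof}

When the leakage is small, we can realize these copies by lists whose points lie in prescribed cosets. A suitable choice of cosets makes their joint span large.

\begin{proposition}\label{prop:growth}
Let $3\lambda\le a\le m-2$ and suppose that $\rho(a+2,\tau_0,\lambda)\le2^{-5\lambda}$. Let $q,R$ be integers with $1\le q\le R\le D$ and $q\le D_{d-2}(a-3\lambda)$. Put $\tau=\tau_0+R$ and $L=\lceil\lambda/\lfloor R/q\rfloor\rceil$. Then
\[
\Delta_a+3L\iota_a\ge\lambda q/2.
\]
\end{proposition}
\begin{proof}
Partition $\{1,\dots,\lambda\}$ into groups $G_1,\dots,G_L$ of size at most $\lfloor R/q\rfloor$. Let $e_1,\dots,e_\lambda$ be the standard basis of $\F_2^\lambda$. Define a law $P_l$ on lists of $\tau$ independent points of $\F_2^{a+2}$ as follows. For each $j\in G_l$, a designated set of $q$ points is uniform on $\pi_\lambda^{-1}(e_j)$; we call these the points of \textit{type $j$}. All other points are uniform, and there are at least $\tau_0$ of them.

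Apply Lemma~\ref{lem:replace} to one designated point at a time. It follows that the law of $(Y,w_0,w)$ under $P_l$ is within distance $\zeta:=2^{-4\lambda}\ge R2^{-5\lambda}$ of its original law. Under $P_l$, the column $z$ is still uniform and independent of all other columns.

Now draw $(Y,w_0)$ from its original law. For each $l$ independently, draw $U^l=(u^l_1,\dots,u^l_\tau)$ from the conditional law of $(u_1,\dots,u_\tau)$ under $P_l$ given $(Y,w_0)$. Where this law is undefined, choose $U^l$ arbitrarily. With fresh uniform bits $z_i^l$, set
\[
\tilde w_l=\sum_iz_i^lv_{d-1}(u_i^l).
\]
The tuple $(Y,w_0,U^l,z^l)$ is within distance $\zeta$ of its counterpart under $P_l$. So $(Y,w_0,\tilde w_l)$ is within distance $2\zeta$ of $(Y,w_0,w)$. By conditional independence, $(Y,w_0,\tilde w_1,\dots,\tilde w_L)$ is within distance $2L\zeta\le2^{-3\lambda}$ of the tuple in Lemma~\ref{lem:bsg}. That lemma and (E3), with $b=3D$, give
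\begin{equation}\label{eq:span}
\Delta_a+3L\iota_a+1\ge H\Big(\sum_l\tilde w_l\,\Big|\,Y,w_0\Big)\ge\E\dim\operatorname{span}\{v_{d-1}(u_i^l)\}_{i,l}.
\end{equation}
The last step conditions on all the lists $U^l$, after which the sum is uniform on this span.

Call $j$ \textit{good} if the $q$ vectors $v_{d-2}$, formed from the last $a-\lambda$ coordinates of the points of type $j$, are linearly independent. By Lemma~\ref{lem:indep}, each $j$ is good with probability at least $1-2^{-\lambda}-\zeta\ge0.9$. Consider the monomials $x_jx^\alpha$ with $j\le\lambda$, where $x^\alpha$ has degree at most $d-2$ and involves only the last $a-\lambda$ variables. Such a monomial equals $x^\alpha$ on points of type $j$ and vanishes on points of every other type. The corresponding evaluation matrix is block diagonal, and each good $j$ contributes rank $q$. So the right side of \eqref{eq:span} is at least $0.9\lambda q\ge\lambda q/2+1$.
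\end{proof}

\subsection{The capacity theorem}

\begin{theorem}\label{thm:capacity}
For every $\eps\in(0,1)$ there are $c>0$ and $d_0$ with the following property. If
\[
d_0\le d\le c\sqrt{m/\log m}\qquad\text{and}\qquad pn\le(1-\eps)\frac Dm,
\]
then $\Perr\le2^{-cm/d}$. In particular, $\RM(m,m-d-1)$ achieves capacity for random errors whenever $d\to\infty$ and $d=o(\sqrt{m/\log m})$.
\end{theorem}
\begin{proof}
We take $c$ sufficiently small and $d_0$ sufficiently large in terms of $\eps$. Set
\[
\eta=\frac\eps{1000},\qquad\lambda=\Big\lfloor\frac{\eta m}d\Big\rfloor,\qquad t=\Big\lfloor\Big(1-\frac\eps2\Big)\frac Dm\Big\rfloor,\qquad R=\Big\lfloor\frac{\eta D}m\Big\rfloor,\qquad\tau=t+4R,
\]
so that
\begin{equation}\label{eq:tau}
\tau m\le(1-\eps/4)D.
\end{equation}
We have $\log D\le2d\log m\le2c^2m/d\le\lambda$, as well as $m^4\le R\le t$ and $R/(t+R)\ge\eta/2$. Also $t\le D_d(m-3\lambda)$ by \eqref{eq:b2}. So for $d\ge400$ the conditions on $t$ and $R$ in Proposition~\ref{prop:leak} hold.

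By the Chernoff bound, $\Pr[|E|>t]\le\exp(-\Omega(\eps^2D/m))\le2^{-\lambda}$. In view of \eqref{eq:perr}, it suffices to show that the event in Proposition~\ref{prop:leak} has probability less than $2^{-\lambda}$. Suppose not. Then
\begin{equation}\label{eq:hidden}
\rho(m-62\lambda,\,t+3R,\,\lambda)\le2^{-5\lambda}.
\end{equation}

Put $a_1=m-64\lambda$ and $q=D_{d-2}(m-67\lambda)$. By \eqref{eq:b1} and \eqref{eq:b2},
\[
\frac{d^2D}{4m^2}\le q\le D_{d-2}(m)\le\frac{4d^2D}{m^2}\le R.
\]
By \eqref{eq:hidden} and monotonicity, Proposition~\ref{prop:growth} applies with $\tau_0=t+3R$ to every $a$ with $a_1\le a<a_1+\lambda$. Here $L\le2\lambda q/R+1\le17d$ and $\lambda^2q\ge\eta^2D/16$. The bounds \eqref{eq:iota} telescope over this range:
\[
\sum_a\iota_a\le D_{d-1}(m)+\lambda D_{d-2}(m)\le\frac{3dD}m.
\]
Summing the conclusion of Proposition~\ref{prop:growth} therefore gives
\[
\Hs(a_1+\lambda,\tau)-\Hs(a_1,\tau)\ge\frac{\eta^2D}{32}-\frac{153d^2D}m\ge\frac{\eta^2D}{40}.
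\]
Since $\Hs(a_1+\lambda,\tau)\le\tau m\le D$, it follows from \eqref{eq:g} that
\[
g(a_1,\tau)\ge a_1-m+\frac{\eta^2D}{40\tau}\ge\frac{\eta^2m}{40}-64\lambda.
\]

Let $\sigma=\lfloor\eta^2m/60\rfloor$. For $d\ge d_0$ the right side above is at least $\sigma+12\lambda+3$. Lemma~\ref{lem:boost} then gives $\rho(m-76\lambda,\tau,\sigma)\le2^{-5\lambda}$. By Proposition~\ref{prop:count}, \eqref{eq:b2} and \eqref{eq:b3},
\begin{align*}
\tau m&\ge D_d(m-76\lambda)-D_d(m-\sigma)-2\\
&\ge\Big(1-152\eta-\frac{2d}m-e^{-d\sigma/m}\Big)D-2\ \ge\ (1-153\eta)D.
\end{align*}
This contradicts \eqref{eq:tau}.
\end{proof}

\begin{remark}
The threshold $D/m$ is sharp. Given $|E|=s$, decoding succeeds with probability at most $2^D/\binom ns$. When $d\to\infty$ and $d=o(m)$, this tends to zero uniformly for $(1+\eps)D/m\le s\le2n/3$. At $pn=(1-\eps)D/m$, the binary entropy of $p$ is $(1-\eps-o(1))D/n$, and $D/n$ is one minus the rate. Thus Theorem~\ref{thm:capacity} gives capacity in the sense defined in \cite{ASW}.
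\end{remark}

\section{Discussion and Future Work}

We proved that Reed--Muller codes of growing codegree $d=o(\sqrt{m/\log m})$ achieve capacity for random errors, and that the number of correctable errors has the optimal exponent for all growing $d=o(m)$.

The range of Theorem~\ref{thm:capacity} comes from two competing requirements. Conditioning on a single misplaced error costs about $\log D$ variables, while only $o(m/d)$ variables can be discarded without changing the capacity. Reaching larger $d$ with the sharp constant calls for a cheaper way to remove this conditioning. A second question is computational. The efficient decoders of \cite{SSV,KP} stop near $\sqrt D$ errors. Our results show that the error set remains uniquely determined far beyond that point, and it is open whether it can be found efficiently there.

\appendix
\section{Additional Proof for Section~\ref{sec:leak}}\label{app}

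\begin{proof}[Proof of Lemma~\ref{lem:moment}]
For $x\in\F_2^m$ put
\[
W(x)=\sum_{|I|=s}X_I(x),\qquad X_I(x)=\mathbf 1\Big\{\sum_{i\in I}u_i=x\Big\}-\frac1n.
\]
By permutation invariance, $Bc_s=\frac n{n-1}\E W(u')$.

We first bound the fourth moment of $W(x)$ for a uniform list. Subset sums are independent and uniform when the indicator vectors of the subsets are linearly independent over $\F_2$. Since $s$ is odd, any three distinct $s$-subsets are independent in this sense. Four distinct $s$-subsets are dependent only if their indicator vectors sum to zero. Expanding $W(x)^4$ therefore leaves three kinds of terms with nonzero mean.
\begin{enumerate}
\item Four equal subsets give $B$ terms, each of mean at most $1/n$.
\item Two distinct subsets, each occurring twice, give at most $3B^2$ terms, each of mean at most $1/n^2$.
\item Four distinct subsets whose indicator vectors sum to zero give terms of mean $n^{-3}-n^{-4}$.
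\end{enumerate}
Bonami's inequality states that $\E f^4\le9^s(\E f^2)^2$ for every real polynomial $f$ of degree at most $s$ in independent uniform signs \cite[Chapter~9]{OD}. Applied to the sum of all multilinear monomials of degree $s$, it shows that there are at most $9^sB^2$ terms of the third kind. As $s\le m/4$, we have $9^s\le n$. So for a uniform list,
\[
\sum_x\E W(x)^4\le B+\frac{4B^2}n.
\]

For the given list this bound increases by a factor of at most $K$. Since $W(u')^4\le\sum_xW(x)^4$, we conclude that
\[
Bc_s^2\le\frac2B\big(\E W(u')\big)^2\le\frac2B\sqrt{K\Big(B+\frac{4B^2}n\Big)}=2\sqrt{K\Big(\frac1B+\frac4n\Big)}.\qedhere
\]
\end{proof}

\end{document}
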